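\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{idea}{Idea}
\newtheorem{prob}[idea]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\orb}{\mathrm{orb}}
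\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Counting Holomorphic Lattice Orbifolds]{Counting Holomorphic Orbifolds of\\Lattice Vertex Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic number of holomorphic vertex operator algebras of central charge $n$ that extend an orbifold $\V_L^G$, where $L$ is any positive-definite, even lattice and $G$ is any finite group of lifted lattice isometries. This number is asymptotic to four times the Minkowski--Siegel mass of the even, unimodular lattices of rank~$n$, with a relative error of at most $C^nn^{-n/2}$.

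Asymptotically, one half of these vertex operator algebras are lattice vertex operator algebras, and the other half are their orbifolds under a lift of $-\id$. All remaining groups, lifts and choices of discrete torsion together contribute a vanishing proportion. The proof combines condensations of $G$-crossed extensions with cohomological bounds for finite subgroups of $\GL_m(\Z)$ and with Siegel's mean value formula.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

The two classical sources of holomorphic vertex operator algebras are lattices and orbifolds. An even, unimodular lattice $L$ of rank $n$ gives the lattice vertex operator algebra $\V_L$. Gauging a lift of $-\id$ gives a second one, the \emph{reflection orbifold} $\V_L^\orb$ \cite{FLM88,DGM96}. Other groups give more. In central charge $24$, lattices and reflection orbifolds account for $39$ of the $71$ entries of Schellekens' list \cite{Sch93,DGM96}, while cyclic orbifolds reach all of them \cite{EMS20,MS23}. In higher central charge there are also many nonabelian examples \cite{GK21,EG22}.

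Galindo, Lentner and M\"oller \cite{GLM24} approach the categories $\Rep(\V_L^G)$ through braided $G$-crossed extensions and condensations, and they compute them for lifts of $-\id$ (see also \cite{GR24}). One reason to want such categories is that their commutative algebras are new vertex operator algebras. This leads to a global question: as $L$, $G$ and the algebra vary, how many holomorphic vertex operator algebras does one obtain, and what does a typical one look like? The question belongs to the search for analogues of class numbers and mass formulae for vertex operator algebras \cite{Hoe03,MR24}. In this article we answer it asymptotically.

\begin{defi}\label{def_orbifold}
A \emph{holomorphic lattice orbifold} is a strongly rational, holomorphic vertex operator algebra that has a conformal subalgebra isomorphic to $\V_L^G$, where $L$ is a positive-definite, even lattice and $G<\Aut(\V_L)$ is a finite group preserving the Heisenberg subalgebra. We write $\cO_n$ for the set of isomorphism classes of those of central charge $n\in8\Z_{>0}$.
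\end{defi}

The lattice need not be unimodular, and the group need be neither solvable nor faithful on $L$. In each rank there are therefore infinitely many pairs $(L,G)$.

Let $\cL_n$ be the set of isometry classes of positive-definite, even, unimodular lattices of rank $n$. By the Minkowski--Siegel formula (see \cite[Chapter~16]{CS99}), its mass is
\begin{equation*}
m_n\coloneqq\sum_{L\in\cL_n}\frac{1}{|\OO(L)|}=\frac{|B_{n/2}|}{n}\prod_{j=1}^{n/2-1}\frac{|B_{2j}|}{4j},
\end{equation*}
where the $B_k$ are the Bernoulli numbers. In particular, $\log m_n=\frac14n^2\log n+O(n^2)$. We call $L\in\cL_n$ \emph{generic} if $\OO(L)=\{\pm\id\}$ and $L$ has no vectors of norm $2$ or $4$.

\begin{mainthm}
Each set $\cO_n$ is finite. There are absolute constants $C,\delta>0$ such that the following hold for all sufficiently large $n\in8\Z$.
\begin{enumerate}[label=(\alph*)]
\item The number of holomorphic lattice orbifolds satisfies
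\begin{equation*}
\biggl|\frac{|\cO_n|}{4m_n}-1\biggr|\leq C^nn^{-n/2}.
\end{equation*}
\item The vertex operator algebras $\V_L$ and $\V_L^\orb$ for generic $L\in\cL_n$ are pairwise nonisomorphic. The other elements of $\cO_n$ form a proportion of at most $C^nn^{-n/2}$.
\item The $\W\in\cO_n$ with $\dim\W_2\leq n^2/3$ form a proportion of at most $n^{-\delta n^2}$.
\end{enumerate}
\end{mainthm}

Thus, in large central charge, lifts of $-\id$ produce almost every holomorphic lattice orbifold that is not itself a lattice vertex operator algebra. Part~(c) shows that orbifolds with few light states, such as those sought in \cite{GK21}, are extremely rare.

\medskip

The proof weighs two quantities against each other. We attach to $L\in\cL_n$ a \emph{defect} $r=r(L)$, the codimension of the largest subspace on which $\OO(L)$ acts by scalars.

\begin{idea}\label{idea_1}
Symmetries produce few orbifolds. Since condensation commutes with $G$-crossed extension, every element of $\cO_n$ comes from a unimodular lattice and a group acting faithfully on it. For a lattice of defect $r\geq1$, there are then at most $C^{rn}$ choices for the group, its lift and the commutative algebra.
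\end{idea}

\begin{idea}\label{idea_2}
Symmetries are expensive. They force a configuration of vectors in $L$ that is unlikely by Siegel's mean value formula. As a result, the lattices of defect $r$ carry at most a proportion $n^{-\delta rn}$ of the mass.
\end{idea}

The two exponents differ only by a factor $\log n$. Bounds that use only the order of $\OO(L)$ lose at least this factor, so finer estimates are needed.

The closest earlier result known to us concerns lattices alone. Bannai \cite{Ban90} showed that the unimodular lattices with $\OO(L)=\{\pm\id\}$ carry almost all of the mass. That is not enough here, because a symmetric lattice has small mass but may have many orbifolds.

\subsection{Extended Outline}

In Section~\ref{sec_condensation} we reduce to unimodular lattices and faithful actions (Proposition~\ref{prop_reduced}). The mechanism is the compatibility of gauging and condensation studied in \cite{BJLP19,GLM24}.

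In Section~\ref{sec_onelattice} we carry out the count in Idea~\ref{idea_1} (Proposition~\ref{prop_onelattice}). The main step bounds the number of lifts of a group of isometries. The use of Sylow subgroups and of a theorem of Aschbacher and Guralnick \cite{AG82} is borrowed from Pyber's enumeration of finite groups \cite{Pyb93}. Through \cite{AG82}, our proof depends on the classification of finite simple groups.

In Section~\ref{sec_lattices} we make Idea~\ref{idea_2} precise, first for small and then for large defect (Propositions~\ref{prop_small} and~\ref{prop_large}).

In Section~\ref{sec_reflection} we recover a generic lattice from its reflection orbifold (cf.\ \cite{Shi12} for the fixed-point subalgebras), and in Section~\ref{sec_main} we prove the Main Theorem.

\medskip

We do not count all holomorphic vertex operator algebras. In particular, we do not treat arbitrary iterated orbifolds, nor finite subgroups of $\Aut(\V_L)$ that cannot be conjugated to preserve the Heisenberg subalgebra. The latter only exist when $L$ has roots. The following remains open.

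\begin{prob}
Is the number of all strongly rational, holomorphic vertex operator algebras of central charge $n$ asymptotic to $4m_n$?
\end{prob}

\subsection{Notation}

The letter $C$ denotes an absolute constant greater than $1$ whose value may change from one occurrence to the next. The integer $n$ is a positive multiple of $8$, and $p$ is a prime. The \emph{norm} of a lattice vector $v$ is $\langle v,v\rangle$, and $\det L$ is the determinant of a Gram matrix. We put $\h=L\otimes_\Z\C$ and $\h_\R=L\otimes_\Z\R$.

\subsection{Preliminaries}\label{sec_prel}

Let $L$ be a positive-definite, even lattice. The automorphisms of $\V_L$ that preserve $\h\subset(\V_L)_1$ form a group $\cN(L)$, and there is an exact sequence \cite{FLM88,DN99}
\begin{equation}\label{eq_normaliser}
1\longrightarrow\Hom(L,\C^\times)\longrightarrow\cN(L)\longrightarrow\OO(L)\longrightarrow1.
\end{equation}

Let $X<\GL_m(\Z)$ be finite. By theorems of Minkowski (see \cite{Ser07}), reduction modulo $3$ is injective on $X$, and
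\begin{equation}\label{eq_minkowski}
|X|=\prod_{p\leq m+1}p^{a_p}\quad\text{with}\quad a_p\leq\frac{mp}{(p-1)^2}\leq\frac{4m}{p}.
\end{equation}
Hence $\log|X|\leq Cm\log m$ for $m\geq2$. We also use Chebyshev's bound $Cm/\log m$ for the number of primes $p\leq m+1$.

The successive minima $\lambda_1\leq\dots\leq\lambda_r$ of a positive-definite lattice $M$ of rank $r$ satisfy
\begin{equation}\label{eq_minima}
\lambda_1^2\cdots\lambda_r^2\leq r^r\det M,
\end{equation}
and $M$ has a basis whose $i$-th vector has length at most $r\lambda_i$ \cite[Chapters~V and~VIII]{Cas59}.

\section{Condensations of Lattice Orbifolds}\label{sec_condensation}

In this section, we replace the infinitely many pairs $(L,G)$ in Definition~\ref{def_orbifold} by finitely many.

\subsection{Orbifold Categories and Their Algebras}

We collect the known results that we need. Let $K<\Aut(\V_L)$ be finite and $\cC=\Rep(\V_L^K)$. By an \emph{\'etale algebra} we mean a separable, commutative algebra $B$ with trivial twist. It is \emph{connected} if $\Hom(\mathbf{1},B)=\C$. Every \'etale algebra is a direct sum of connected ones.

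\begin{enumerate}[label=(F\arabic*),wide]
\item\label{F1} The fixed-point algebra $\V_L^K$ is strongly rational, by \cite{CM16} for solvable $K$ and by \cite{Rie26,McR21} in general. The modular tensor category $\cC$ is the equivariantisation of the braided $K$-crossed category of twisted $\V_L$-modules \cite{McR21}, and all its quantum dimensions are positive (see \cite{Moe18,GLM24}). It contains the symmetric category $\Rep(K)$, and $\V_L$ is the regular algebra in $\Rep(K)$, of dimension $|K|$. If $L$ is unimodular, then $\cC\cong\cZ(\Vect_K^\omega)$ for some $3$-cocycle $\omega$ \cite{DNR21,GR24}.

\item\label{F2} Strongly rational conformal extensions $\W$ of $\V_L^K$ correspond to connected \'etale algebras in $\cC$. Algebra morphisms are homomorphisms of vertex operator algebras, and $\Rep(\W)$ is the category of local modules \cite{HKL15,CKM24}. Moreover,
\begin{equation*}
\dim\cC=\dim_\cC(\W)^2\dim\Rep(\W)
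\end{equation*}
by \cite[Theorem~4.5]{KO02}. In particular, $\dim\cC=|K|^2\det L$. For trivial $K$, the extensions are the $\V_{L'}$ for even lattices $L\subset L'\subset L^*$.

\item\label{F3} Let $(s_{ij})$ be the unnormalised $S$-matrix of $\cC$, let $d_i$ be the dimensions of the simple objects, and let $n_i$ be their multiplicities in $\W$. If $\W$ is holomorphic, then $\sum_js_{ij}n_j=\dim_\cC(\W)\,n_i$ \cite[Theorem~4.1]{KO02}. If $\cD\subset\cC$ is a fusion subcategory with centraliser $\cD'$, then $\sum_{i\in\cD}d_is_{ij}$ equals $d_j\dim\cD$ for $j\in\cD'$ and vanishes otherwise \cite[Lemma~2.13]{Mue03}.

\item\label{F4} The connected \'etale algebras in $\cZ(\Vect_K^\omega)$ with trivial category of local modules correspond to the indecomposable module categories over $\Vect_K^\omega$ \cite[Proposition~4.8]{DMNO13}. Each of these is given by a subgroup $H\leq K$ and a trivialisation of $\omega|_H$ up to coboundaries \cite{Ost03}. So there are at most $\sum_{H\leq K}|H^2(H,\C^\times)|$ of them up to isomorphism.
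\end{enumerate}

\subsection{Reduced Presentations}

Call a pair $(L,G)$ \emph{reduced} if $L$ is unimodular and the finite group $G<\cN(L)$ maps injectively to $\OO(L)$.

\begin{prop}\label{prop_reduced}
Every holomorphic lattice orbifold $\W$ is a conformal extension of $\V_L^G$ for a reduced pair $(L,G)$.
\end{prop}
\begin{proof}
Among all pairs $(L,G)$ for $\W$ as in Definition~\ref{def_orbifold}, choose one with $|G|$ minimal and, subject to this, with $\det L$ minimal. Put $A=G\cap\Hom(L,\C^\times)$ and $K=G/A$. Then $\U\coloneqq\V_L^A$ is the lattice vertex operator algebra of a finite-index sublattice $L_0\subset L$. The group $K$ acts on $\U$, faithfully on $\h$, and $\U^K=\V_L^G$. We work in $\cC=\Rep(\U^K)$.

Let $\W^\circ\subset\W$ be the largest subobject lying in the centraliser $\Rep(K)'$. It is a connected subalgebra. The invariant form of $\W$ is nondegenerate on $\W^\circ$ and all dimensions are positive, so $\W^\circ$ is \'etale. Since $\U$ and $\W^\circ$ centralise each other,
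\begin{equation*}
B\coloneqq\U\boxtimes\W^\circ
\end{equation*}
is an \'etale algebra in $\cC$. The group $K$ acts on $B$ through the first factor, and $B^K=\W^\circ$. As $\W^\circ$ is connected, $K$ permutes the connected summands of $B$ transitively. Let $B_1$ be one of them and $K_1\leq K$ its stabiliser. Projection onto $B_1$ is an isomorphism $\W^\circ\to B_1^{K_1}$.

The unital algebra morphism $\U\to B_1$ is $K_1$-equivariant, and it is injective because $\U$ is simple. By \ref{F2}, we have $B_1=\V_{L_1}$ for an even lattice $L_1\supset L_0$, and $K_1<\cN(L_1)$. So $(L_1,K_1)$ is another pair for $\W$. Minimality of $|G|$ gives $A=1$ and $K_1=G$, hence $L_0=L$. Minimality of $\det L$ then gives $L_1=L$. Therefore $\W^\circ$ is the tensor unit.

It remains to show that $\det L=1$. Let $\cD=\Rep(G)$. Since $\cD\subset\cD'$, the unit is the only constituent of $\W$ in $\cD$ or in $\cD'$. Evaluating $\sum_{i\in\cD}\sum_jd_is_{ij}n_j$ in the two ways given by \ref{F3} yields $\dim_\cC(\W)=|G|$. As $\W$ is holomorphic, \ref{F2} gives $|G|^2=\dim\cC=|G|^2\det L$.
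\end{proof}

\section{Counting the Orbifolds of One Lattice}\label{sec_onelattice}

In this section, we bound the number of holomorphic extensions arising from reduced pairs $(L,G)$ with $L$ fixed. Throughout, $m\geq2$.

\subsection{Subgroups and Discrete Torsion}

\begin{lem}\label{lem_groups}
Let $X<\GL_m(\Z)$ be finite.
\begin{enumerate}[label=(\alph*)]
\item The group $X$ has at most $C^{m^2}$ subgroups.
\item We have $|H^2(X,\C^\times)|\leq C^{m^2}$.
\item If $X$ is solvable, then $|X|\leq C^m$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq_minkowski}, $\sum_pa_p^2\log p\leq Cm^2$.

(a) A group of order $p^a$ has at most $p^{a^2}$ subgroups, so $X$ has at most $|X|p^{a_p^2}$ subgroups of $p$-power order. Every subgroup of $X$ is generated by one of its Sylow $p$-subgroups for each $p\leq m+1$. The logarithm of the number of subgroups is therefore at most $\sum_{p\leq m+1}(\log|X|+a_p^2\log p)\leq Cm^2$.

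(b) The $p$-part of $H^2(X,\C^\times)$ embeds into $H^2(P,\C^\times)$ for a Sylow $p$-subgroup $P$. The latter has order at most $p^{a_p(a_p-1)/2}$ by \cite{Gre56}.

(c) Embed $X$ into $\GL_m(\mathbb{F}_3)$. The kernel of its action on the semisimplification of $\mathbb{F}_3^m$ is a $3$-group, of order at most $3^m$ by \eqref{eq_minkowski}. By the theorem of P\'alfy and Wolf \cite{Pal82,Wol82}, a solvable, completely reducible subgroup of $\GL_m(\mathbb{F}_q)$ has order at most $q^{9m/4}$.
\end{proof}

\subsection{Lifts}

By a \emph{$G$-lattice} we mean a $\Z[G]$-module $\Lambda$ that is free of finite rank over $\Z$. We write $T_\Lambda=(\Lambda\otimes_\Z\R)/\Lambda$. For finite $G$, the group $H^1(G,T_\Lambda)\cong H^2(G,\Lambda)$ is finite, and there is an exact sequence
\begin{equation}\label{eq_fixedtorus}
0\longrightarrow T_{\Lambda^G}\longrightarrow(T_\Lambda)^G\longrightarrow H^1(G,\Lambda)\longrightarrow0.
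\end{equation}

\begin{lem}\label{lem_exponent}
Let $G<\GL_m(\Z)$ be finite, and let $\Lambda$ be a $G$-lattice such that every irreducible constituent of $\Lambda\otimes_\Z\C$ occurs in $\C^m$. Then $H^1(G,T_\Lambda)$ has exponent at most $C^m$.
\end{lem}
\begin{proof}
Let $P$ be a Sylow $p$-subgroup and put $d=\lfloor\log_pm\rfloor+1$. An element of order $p^e>1$ in $\GL_m(\Z)$ satisfies $p^{e-1}(p-1)\leq m$, so $P$ has exponent at most $2m$. Each irreducible constituent of $\C^m$ under $P$ is monomial of degree $p^b$ with $b\leq d-1$. Its image is therefore an extension of a $p$-subgroup of the symmetric group $S_{p^b}$ by an abelian normal subgroup, and it has derived length at most $b+1$. Hence $P$ has derived length at most $d$.

We first treat one abelian layer. Let $A$ be an abelian $p$-group of exponent at most $2m$, and let $\Lambda'$ be an $A$-lattice in whose complexification at most $m$ distinct characters occur. We claim that $H^1(A,\Lambda')$ and $H^2(A,\Lambda')$ have exponent at most $(2m)^{d+1}$.

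A nontrivial character is trivial on at most a fraction $1/p$ of $A$. Since $mp^{-d}<1$, there are $d$ elements of $A$ generating a subgroup $B$ on which none of the nontrivial characters in $\Lambda'\otimes_\Z\C$ is trivial. Then $|B|\leq(2m)^d$ and $(\Lambda')^B=(\Lambda')^A$. The endomorphism $\sum_{b\in B}b$ of $\Lambda'$ induces multiplication by $|B|$ on $H^i(A,\Lambda')$. This map factors through $H^i(A,(\Lambda')^A)$, which is zero for $i=1$ and is a sum of copies of $\Hom(A,\Q/\Z)$ for $i=2$. The claim follows.

Now let $A$ be the last nontrivial term of the derived series of $P$. Consider the inflation-restriction sequence
\begin{equation*}
0\longrightarrow H^1(P/A,(T_\Lambda)^A)\longrightarrow H^1(P,T_\Lambda)\longrightarrow H^1(A,T_\Lambda)\cong H^2(A,\Lambda).
\end{equation*}
Together with \eqref{eq_fixedtorus} for $A$ and the claim, it shows that the exponent of $H^1(P,T_\Lambda)$ is at most $(2m)^{2d+2}$ times that of $H^1(P/A,T_{\Lambda^A})$. The constituents of $\Lambda^A\otimes_\Z\C$ occur in $(\C^m)^A$, so we can repeat the argument for $P/A$ and $\Lambda^A$. After at most $d$ steps, we find that $H^1(P,T_\Lambda)$ has exponent at most $(2m)^{4d^2}$.

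The $p$-part of $H^1(G,T_\Lambda)$ embeds into $H^1(P,T_\Lambda)$. For $\sqrt m<p\leq m+1$ we have $d\leq2$, and there are at most $Cm/\log m$ such primes. Each of the primes $p\leq\sqrt m$ contributes at most $C(\log m)^3$ to the logarithm of the exponent. In total, this logarithm is at most $Cm$.
\end{proof}

\begin{prop}\label{prop_lifts}
In the situation of Lemma~\ref{lem_exponent}, we have $|H^1(G,T_\Lambda)|\leq C^{m\rk\Lambda}$.
\end{prop}
\begin{proof}
Put $T=T_\Lambda$ and $\ell=\rk\Lambda$. Every finite quotient of a closed subgroup of $T$ is generated by $\ell$ elements.

We first note that $|H^1(S,T)|\leq|S|^\ell$ for solvable $S\leq G$. Indeed, let $S_0$ be a normal subgroup of prime index $p$ in $S$. The group $H^1(S/S_0,T^{S_0})$ is a quotient of a closed subgroup of $T$ and is killed by $p$, so it has order at most $p^\ell$. The bound follows by inflation-restriction and induction.

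By \cite{AG82}, every finite group is generated by two conjugate solvable subgroups. Hence $G=\langle S,x\rangle$ with $S$ solvable and $x\in G$. By Lemma~\ref{lem_groups}(c), the image of the restriction map $H^1(G,T)\to H^1(S,T)$ has order at most $C^{m\ell}$.

A class in the kernel is represented by a cocycle that vanishes on $S$. Evaluation at $x$ identifies these cocycles with a closed subgroup of $T$. So the kernel is generated by $\ell$ elements, and by Lemma~\ref{lem_exponent} it has order at most $C^{m\ell}$.
\end{proof}

\subsection{The Defect of a Lattice}

\begin{defi}
Let $L\in\cL_n$. For a homomorphism $\chi\colon\OO(L)\to\{\pm1\}$, put
\begin{equation*}
\h_\R^\chi=\{v\in\h_\R\mid gv=\chi(g)v\text{ for all }g\in\OO(L)\}.
\end{equation*}
The \emph{defect} of $L$ is $r(L)\coloneqq n-\max_\chi\dim\h_\R^\chi$. We fix a $\chi$ attaining the maximum and set $M(L)\coloneqq L\cap(\h_\R^\chi)^\perp$, an $\OO(L)$-stable sublattice of rank $r(L)$.
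\end{defi}

Note that $r(L)=0$ if and only if $\OO(L)=\{\pm\id\}$. Let $\cO(L)\subset\cO_n$ be the set of holomorphic extensions of $\V_L^G$, where $(L,G)$ runs through the reduced pairs with lattice $L$. By Proposition~\ref{prop_reduced},
\begin{equation}\label{eq_union}
\cO_n=\bigcup_{L\in\cL_n}\cO(L).
\end{equation}

\begin{prop}\label{prop_onelattice}
Let $L\in\cL_n$ have defect $r$. If $r=0$, then $\cO(L)=\{\V_L,\V_L^\orb\}$. If $r\geq1$, then $|\OO(L)|\cdot|\cO(L)|\leq C^{rn}$.
\end{prop}
\begin{proof}
As $L$ is unimodular, $\Hom(L,\C^\times)\cong T_L\times\h_\R$ as $\OO(L)$-modules. Let $\bar G\leq\OO(L)$. By \eqref{eq_normaliser}, the subgroups of $\cN(L)$ that map isomorphically onto $\bar G$ fall into at most $|H^1(\bar G,T_L)|$ conjugacy classes. Conjugate groups have isomorphic fixed-point algebras. So \ref{F1}, \ref{F2} and \ref{F4} give
\begin{equation*}
|\cO(L)|\leq\sum_{H\leq\bar G\leq\OO(L)}|H^1(\bar G,T_L)|\cdot|H^2(H,\C^\times)|.
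\end{equation*}

Suppose that $r\geq1$ and put $m=r+1\leq2r$. The action on $M(L)$ and the character $\chi$ embed $\OO(L)$ into $\GL_m(\Z)$, and $\h$ is the sum of $M(L)\otimes_\Z\C$ and copies of $\chi$. Hence Lemma~\ref{lem_groups} and Proposition~\ref{prop_lifts} apply to all subgroups of $\OO(L)$. They bound the sum by $C^{m^2}C^{mn}\leq C^{rn}$, and \eqref{eq_minkowski} bounds $|\OO(L)|$.

Suppose that $r=0$. Since $H^1(\{\pm\id\},T_L)=T_L/2T_L=0$, the only groups up to conjugacy are the trivial one and the one generated by a lift of $-\id$. By \ref{F4}, the fixed-point algebra of the latter has at most two holomorphic extensions. These are $\V_L$ and $\V_L^\orb$.
\end{proof}

\section{Counting Lattices with Symmetries}\label{sec_lattices}

In this section, we show that lattices of positive defect are rare. Let $\PP$ be the probability measure on $\cL_n$ that gives $L$ the weight $1/(m_n|\OO(L)|)$. We assume throughout that $n$ is sufficiently large.

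\subsection{Siegel's Mean Value Formula}

We say that $L$ \emph{represents} a $t\times t$ matrix $S$ if $S$ is the Gram matrix of some $t$ vectors in $L$.

\begin{lem}\label{lem_siegel}
Let $S$ be a positive-definite, integral $t\times t$ matrix with $1\leq t\leq n/8$. Then
\begin{equation*}
\PP(L\text{ represents }S)\leq C^{tn}\,(\det S)^{(n-t)/2}\,n^{-tn/2+t^2/4}.
\end{equation*}
\end{lem}
\begin{proof}
We may assume that $S$ has even diagonal. By Siegel's theorem, the expected number of $t$-tuples in $L$ with Gram matrix $S$ is a Fourier coefficient of the Siegel Eisenstein series of degree $t$ and weight $n/2$. For $n/2>t+1$, this coefficient is
\begin{equation*}
2^t(\det S)^{(n-t-1)/2}\prod_{j=0}^{t-1}\frac{\pi^{(n-j)/2}}{\Gamma((n-j)/2)}\;\sum_R\nu(R)^{-n/2}e^{\pi\mathrm{i}\tr(SR)}
\end{equation*}
(see \cite{Sie35,Sie39,Maa71}). Here $R$ runs through the rational, symmetric $t\times t$ matrices modulo the integral ones, and $\nu(R)$ is the index of $\Lambda_R=\{x\in\Z^t\mid Rx\in\Z^t\}$ in $\Z^t$.

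By the Hermite normal form, $\Z^t$ has at most $\nu^{2t}$ sublattices of index $\nu$. Given $\Lambda_R$, the class of $R$ is a $\Q/\Z$-valued bilinear form on $\Z^t/\Lambda_R$, and there are at most $\nu^t$ of those. So the sum over $R$ has absolute value at most $\sum_{\nu\geq1}\nu^{3t-n/2}\leq2$. Finally, Stirling's formula gives $\Gamma((n-j)/2)\geq C^{-n}n^{(n-j)/2}$ for $0\leq j\leq n/8$.
\end{proof}

\subsection{Small Defect}

\begin{lem}\label{lem_det}
For $L\in\cL_n$ we have $\det M(L)\leq4^{r(L)}$.
\end{lem}
\begin{proof}
Let $g_1,\dots,g_k$ be the isometries $\chi(g)g$ for $g\in\OO(L)$. Let $F_i\subset L$ be the sublattice fixed by $g_1,\dots,g_i$, with $F_0=L$, and put $s_i=\rk F_{i-1}-\rk F_i$.

The projection of $F_{i-1}$ to the orthogonal complement of $F_i$ is a lattice of rank $s_i$ and determinant $\det F_{i-1}/\det F_i$. The map $g_i-\id$ has operator norm at most $2$ and embeds this lattice into $L$. The image is integral, so it has determinant at least $1$. Hence $4^{s_i}\det F_{i-1}/\det F_i\geq1$, and therefore $\det F_k\leq4^{r(L)}$.

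Now $F_k$ and $M(L)$ are mutual orthogonal complements in a unimodular lattice, so they have the same determinant.
\end{proof}

\begin{prop}\label{prop_small}
For $1\leq r\leq n/60$ we have $\PP(r(L)=r)\leq C^{rn}n^{-rn/2+6r^2}$.
\end{prop}
\begin{proof}
Let $r(L)=r$. By Lemma~\ref{lem_det} and Section~\ref{sec_prel}, the lattice $M(L)$ has a Gram matrix $S$ with
\begin{equation*}
\det S\leq4^r\quad\text{and}\quad S_{11}\cdots S_{rr}\leq Q\coloneqq(4r^3)^r.
\end{equation*}
There are at most $Q^r$ choices for the diagonal of such a matrix, and then at most $3\sqrt{S_{ii}S_{jj}}$ choices for each entry $S_{ij}$ with $i<j$. So there are at most $3^{r^2/2}Q^{3r/2}\leq(2r)^{5r^2}\leq n^{5r^2}$ such matrices. Apply Lemma~\ref{lem_siegel} to each of them.
\end{proof}

\subsection{Large Defect}

For large defect, Lemma~\ref{lem_det} says little, since $M(L)$ may be all of $L$. We use instead that tuples $(x_i)$ and $(gx_i)$ have the same Gram matrix. This requires an accurate count of Gram matrices.

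\begin{lem}\label{lem_gram}
Let $\sqrt n\leq N\leq n^2$ and $1\leq t\leq n/8$.
\begin{enumerate}[label=(\alph*)]
\item The probability that $L$ contains linearly independent vectors $y_1,\dots,y_t$ of norm at most $N$ is at most $C^{tn}(N/n)^{tn/2}$.
\item Let $t=2s$. The probability that $L$ contains such vectors for which moreover $(y_1,\dots,y_s)$ and $(y_{s+1},\dots,y_{2s})$ have the same Gram matrix is at most
\begin{equation*}
C^{tn}(N/n)^{tn/2}(N/\sqrt n)^{-s^2/2}.
\end{equation*}
\end{enumerate}
\end{lem}
\begin{proof}
Let $A$ be a positive-definite $u\times u$ matrix with $1\leq u\leq n$ and diagonal entries at most $N$. We claim that
\begin{equation}\label{eq_column}
\bigl|\{b\in\Z^u\mid b^{\mathsf T}A^{-1}b\leq N\}\bigr|\leq C^n(N/\sqrt n)^u.
\end{equation}
The unit cubes centred at these points lie in the sum of the ellipsoid $b^{\mathsf T}(NA)^{-1}b\leq1$ and the ball of radius $\sqrt u/2$. A comparison of support functions shows that this sum lies in the ellipsoid $b^{\mathsf T}E^{-1}b\leq1$ with $E=2NA+\frac u2\id$. By Hadamard's inequality, $\det E\leq(3N^2)^u$. The unit ball in $\R^u$ has volume at most $(2\pi e/u)^{u/2}$. So the number of points is at most $(CN/\sqrt u)^u$, and \eqref{eq_column} follows from $(n/u)^u\leq e^n$.

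(a) Build a positive-definite, integral $t\times t$ matrix with diagonal entries at most $N$ column by column. The part $b$ of each column above the diagonal satisfies $b^{\mathsf T}A^{-1}b\leq N$, where $A$ is the block already chosen. By \eqref{eq_column}, there are at most $C^{tn}(N/\sqrt n)^{t^2/2}$ such matrices. Each has determinant at most $N^t$. So Lemma~\ref{lem_siegel} bounds the probability by
\begin{equation*}
C^{tn}(N/\sqrt n)^{t^2/2}\,N^{t(n-t)/2}\,n^{-tn/2+t^2/4}=C^{tn}(N/n)^{tn/2}.
\end{equation*}

(b) Now the Gram matrix has the form $\bigl(\begin{smallmatrix}A&B\\B^{\mathsf T}&A\end{smallmatrix}\bigr)$. There are at most $C^{sn}(N/\sqrt n)^{s^2/2}$ choices for $A$. By \eqref{eq_column}, applied to each column, there are then at most $C^{sn}(N/\sqrt n)^{s^2}$ choices for $B$. Since $3s^2/2=t^2/2-s^2/2$, the computation in (a) gives the assertion.
\end{proof}

\begin{lem}\label{lem_element}
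If $r(L)>n/60$, then there is a $g\in\OO(L)$ such that both $g-\id$ and $g+\id$ have rank at least $n/120$.
\end{lem}
\begin{proof}
Suppose not. The two ranks add up to at least $n$, so for each $g$ there is a unique sign $\chi(g)$ with $\rk(g-\chi(g)\id)<n/120$. Then $\rk(gh-\chi(g)\chi(h)\id)<n/60$, which forces $\chi(gh)=\chi(g)\chi(h)$. Each orthogonal map $\chi(g)g$ has trace greater than $n-n/60$. Averaging over $g$ gives $\dim\h_\R^\chi>n-n/60$, a contradiction.
\end{proof}

\begin{prop}\label{prop_large}
There is an absolute constant $\delta_0>0$ such that
\begin{equation*}
\PP(r(L)>n/60)\leq n^{-\delta_0n^2}.
\end{equation*}
\end{prop}
\begin{proof}
Put $e=\lfloor n/300\rfloor$, $j=n-e$, $s=\lfloor n/600\rfloor$, $\eta=10^{-4}$ and $\kappa=\eta/600$. Suppose that $r(L)>n/60$. Let $1\leq\lambda_1\leq\dots\leq\lambda_n$ be the successive minima of $L$, attained by linearly independent vectors $v_1,\dots,v_n$.

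\emph{Case 1: $\lambda_j^2>n^{1+\eta}$.} Put $t=\lfloor\kappa n\rfloor$, so that $t\leq\kappa n\leq\eta(e+1)/2$. By \eqref{eq_minima},
\begin{equation*}
\lambda_t^{2(j-t)}\leq\lambda_1^2\cdots\lambda_{j-1}^2\leq n^{n-(1+\eta)(e+1)}\leq n^{(j-t)-\kappa n}.
\end{equation*}
Hence $v_1,\dots,v_t$ have norm at most $n^{1-\kappa}$. By Lemma~\ref{lem_gram}(a), this case has probability at most $C^{tn}n^{-\kappa tn/2}$.

\emph{Case 2: $\lambda_j^2\leq n^{1+\eta}$.} Let $g$ be as in Lemma~\ref{lem_element}. Let $\Sigma$ be the set of vectors $v_a$ and $v_a+v_b$ with distinct $a,b\leq j$. We claim that there are $x_1,\dots,x_s\in\Sigma$ such that $x_1,gx_1,\dots,x_s,gx_s$ are linearly independent.

Suppose that $x_1,\dots,x_i$ have been chosen for some $i<s$. Let $U\subset\h_\R$ be the span of $x_1,gx_1,\dots,x_i,gx_i$, and let $Y$ be the span of $v_1,\dots,v_j$. Define $\alpha,\beta\colon Y\to\h_\R/U$ by $\alpha(x)=x+U$ and $\beta(x)=gx+U$. If no $x_{i+1}$ exists, then the quadratic map $x\mapsto\alpha(x)\wedge\beta(x)$ vanishes on $\Sigma$ and hence on $Y$. So $\beta(x)=\mu(x)\alpha(x)$ for a real number $\mu(x)$ whenever $\alpha(x)\neq0$.

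If $\alpha(x)$ and $\alpha(y)$ are independent, then $\mu(x)=\mu(x+y)=\mu(y)$. As $\rk\alpha\geq2$, it follows that $\mu$ is constant and $\beta=\mu\alpha$. Thus $(g-\mu\id)Y\subset U$, and
\begin{equation*}
\rk(g-\mu\id)\leq e+2i<n/120.
\end{equation*}
In particular, $\mu$ is a real eigenvalue of $g$, so $\mu=\pm1$. This contradicts the choice of $g$ and proves the claim.

The vectors $x_1,\dots,x_s,gx_1,\dots,gx_s$ have norm at most $N=4n^{1+\eta}$ and satisfy the condition in Lemma~\ref{lem_gram}(b). So this case has probability at most $C^{sn}n^{\eta sn-s^2/4}$.

Since $\eta<1/2400$, the exponent of $n$ in both cases is at most a fixed negative multiple of $n^2$. This absorbs the factors $C^{tn}$ and $C^{sn}$ for large $n$.
\end{proof}

\section{Reflection Orbifolds of Lattice Vertex Operator Algebras}\label{sec_reflection}

In this section, we show that no identifications occur in the main term. Let $L\in\cL_n$ and let $\theta$ be a lift of $-\id$. Recall from \cite{FLM88,DGM96,EMS20} that $\V_L^\orb$ is the direct sum of $\V_L^\theta$ and the integer-weight part of the irreducible $\theta$-twisted module. This twisted module is a sum of copies of the twisted Fock module of $\h$, whose lowest weight is $n/16$.

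\begin{prop}\label{prop_distinct}
Let $n>32$. The vertex operator algebras $\V_L$ and $\V_L^\orb$, where $L$ runs through the lattices in $\cL_n$ without vectors of norm $2$ or $4$, are pairwise nonisomorphic.
\end{prop}
\begin{proof}
We have $(\V_L)_1=\h$ and $(\V_L^\orb)_1=0$, so the two families are disjoint. The algebra $\V_L$ determines $\h$ with its bilinear form, and it determines $L$ as the set of weights of the zero modes of $\h$. It remains to recover $L$ from $\W=\V_L^\orb$.

Let $h_1,\dots,h_n$ be an orthonormal basis of $\h$. By the assumptions, $\W_2$ consists of the vectors
\begin{equation*}
u_a=\frac12\sum_{i,j}a_{ij}\,h_i(-1)h_j(-1)\mathbf{1},
\end{equation*}
where $a$ runs through the symmetric endomorphisms of $\h$. Write $o(u)$ for the weight-preserving mode of $u$. Then $o(u_a)u_{a'}=u_{aa'+a'a}$, so $\W_2$ is the Jordan algebra of symmetric matrices (cf.\ \cite{Lam99}). Let $\mathcal{E}$ be the set of symmetric endomorphisms $b$ for which there is a nonzero $w\in\W$ with $o(u_a)w=\tr(ab)w$ for all $a$. Writing $b_\alpha=\frac12\langle\alpha,\cdot\rangle\alpha$, we claim that
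\begin{equation}\label{eq_spectrum}
\{b_\alpha\mid\alpha\in L\}\subset\mathcal{E}\subset\{b_\alpha\mid\alpha\in L\}\cup\{\tfrac1{16}\id\}.
\end{equation}

The first inclusion is witnessed by the vectors $e^\alpha+\theta e^\alpha$. For the second, note that $\W$ lies in a direct sum of Fock modules $\bigotimes_k\Sym(\h(-k))$, each stable under all $o(u_a)$. Here $k$ runs through $\Z_{>0}$ or $\Z_{>0}-\frac12$. After projecting, we may assume that $w$ lies in one of these Fock modules. There,
\begin{equation*}
o(u_a)=\tr(ab')+\sum_kk\,D_k(a),
\end{equation*}
where $D_k$ is the action of $\mathfrak{gl}(\h)$ on the $k$-th factor, and where $b'=b_\alpha$ for some $\alpha\in L$ in the untwisted case and $b'=\frac1{16}\id$ in the twisted case.

All iterated commutators of the $o(u_a)$ annihilate $w$. For odd $l\geq3$, the commutators of $l$ symmetric matrices span the traceless symmetric matrices. So for each traceless symmetric $a$ we have $\sum_kk^lD_k(a)w=0$ for all odd $l\geq3$. The sum is finite, and Vandermonde's determinant gives $D_k(a)w=0$ for each $k$. These $a$ generate $\mathfrak{sl}(\h)$, whose only invariants in $\Sym(\h)$ are the constants. So $w$ is a lowest-weight vector and $b=b'$. This proves \eqref{eq_spectrum}.

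An isomorphism $\V_L^\orb\to\V_{L'}^\orb$ restricts to an isomorphism of the Jordan algebras in weight $2$. This has the form $a\mapsto\varphi a\varphi^{-1}$ for a complex isometry $\varphi\colon\h\to\h'$ (see \cite{Jac68}), and it maps $\mathcal{E}$ onto $\mathcal{E}'$. Comparing the elements of rank one in \eqref{eq_spectrum} gives $\varphi(L)=L'$.
\end{proof}

\section{The Number of Holomorphic Lattice Orbifolds}\label{sec_main}

We now combine Ideas~\ref{idea_1} and~\ref{idea_2}.

\begin{proof}[Proof of the Main Theorem]
The set $\cL_n$ is finite. So $\cO_n$ is finite by \eqref{eq_union} and Proposition~\ref{prop_onelattice}. From now on let $n$ be large. For $r\geq1$, the same proposition gives
\begin{equation*}
\frac1{m_n}\sum_{r(L)=r}|\cO(L)|=\sum_{r(L)=r}\PP(L)\,|\OO(L)|\,|\cO(L)|\leq C^{rn}\,\PP(r(L)=r).
\end{equation*}
By Proposition~\ref{prop_small}, the right-hand side is at most $C^nn^{-n/2}$ for $r=1$. For $2\leq r\leq n/60$ it is at most $(Cn^{-2/5})^{rn}$, because $6r^2\leq rn/10$. For the remaining $r$, Proposition~\ref{prop_large} gives
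\begin{equation}\label{eq_large}
\frac1{m_n}\sum_{r(L)>n/60}|\cO(L)|\leq C^{n^2}n^{-\delta_0n^2}\leq n^{-\delta_0n^2/2}.
\end{equation}
Summing over $r$, we obtain
\begin{equation}\label{eq_total}
\frac1{m_n}\sum_{r(L)\geq1}|\cO(L)|\leq C^nn^{-n/2}\quad\text{and hence}\quad\PP(r(L)\geq1)\leq C^nn^{-n/2}.
\end{equation}

By Lemma~\ref{lem_siegel} with $t=1$, the probability that $L$ has a vector of norm $2$ or $4$ is also at most $C^nn^{-n/2}$. Every lattice of defect $0$ has probability exactly $1/(2m_n)$. Therefore the number $g_n$ of generic lattices and the number $z_n$ of lattices of defect $0$ satisfy
\begin{equation*}
2m_n(1-C^nn^{-n/2})\leq g_n\leq z_n\leq2m_n.
\end{equation*}
By Proposition~\ref{prop_distinct}, the generic lattices give $2g_n$ distinct elements of $\cO_n$. By \eqref{eq_union}, Proposition~\ref{prop_onelattice} and \eqref{eq_total},
\begin{equation*}
2g_n\leq|\cO_n|\leq2z_n+m_nC^nn^{-n/2}.
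\end{equation*}
This proves (a) and (b).

For (c), let $\W\in\cO(L)$ with $r(L)\leq n/60$. The group $\cN(L)$ acts on $\h_\R^\chi$ by signs, so it fixes all vectors $h(-1)h'(-1)\mathbf{1}$ with $h,h'\in\h_\R^\chi$. Hence
\begin{equation*}
\dim\W_2\geq\tfrac12(59n/60)^2>n^2/3.
\end{equation*}
The orbifolds with $\dim\W_2\leq n^2/3$ are therefore all counted in \eqref{eq_large}. Since $|\cO_n|\geq m_n$ by (a), assertion (c) holds with $\delta=\delta_0/2$.
\end{proof}

\end{document}
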